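\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathcal R}
\newcommand{\RT}{\mathcal R_T}
\newcommand{\HO}{\mathcal{HO}}
\newcommand{\HHA}{\mathcal{HHA}^{\mathrm{mod}}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Ter}{\mathit{Ter}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\so}[1]{\mathit{#1}}
\newcommand{\nil}{\sy{nil}}
\newcommand{\ok}{\sy{ok}}
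\newcommand{\chk}{\sy{chk}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\num}[1]{\underline{#1}}

\title{Simulating Higher-Order Arithmetic in a Constant Number of Steps\\ by a First-Order Theory Modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deduction modulo replaces axioms by rewrite rules, whose applications do not count as proof steps. Burel presented higher-order arithmetic in this way, with no axiom and with a linear increase in proof length, by a rewrite system that does not terminate. We obtain a constant bound, with a terminating system, and for all theories. Every recursively enumerable first-order theory over a finite signature has a conservative, axiom-free presentation by a finite confluent rewrite system of linear derivational complexity, modulo which each theorem has a proof of at most 22 steps. If the theory is classical and consistent, cut is admissible modulo the same system. For higher-order Heyting arithmetic and confluent systems, we show that cut admissibility requires relativized quantifiers, that it is then compatible with the constant bound, and that proof normalization is incompatible with any bound on the increase in length. We also answer negatively Burel's question whether proofs normalize modulo his system.
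\end{abstract}

\section{Introduction}

The number of steps that a proof needs depends on how much its reader is prepared to compute. A proof assistant that evaluates both sides of an equation accepts at once what an axiomatic system has to spell out, and proof certificates are kept small by leaving such evaluations to the checker. It is therefore useful to know how much of a theory can be handed over to computation if checking is to remain feasible.

The question has a theoretical side as well. Let $Z_i$ be arithmetic of order $i+1$. After an announcement by G\"odel and work of \citet{parikh}, \citet{buss} proved that some infinite family of theorems of $Z_i$ has proofs with a bounded number of steps in $Z_{i+1}$ but not in $Z_i$. One may ask whether such a speed-up comes from the strength of the higher order or from the way the theories are presented.

Deduction modulo \citep{dhk} is a natural setting for both questions. Inference rules are applied modulo a congruence, generated by rules that rewrite terms and atomic propositions, and only the inferences are counted. \citet{burel} required that proofs remain checkable in polynomial time, and for this purpose asked for confluent rewrite systems of polynomial derivational complexity. His axiom-free simulation of arithmetic is the following.

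\begin{theorem}[\citealp{burel}]\label{th:burel}
For each $i$ there is a finite rewrite system $\HHA_i$ such that natural deduction modulo $\HHA_i$, with no axiom, is conservative over $Z_i$, and every proof of length $n$ in $Z_i$ translates into a proof of length $O(n)$ modulo $\HHA_i$.
\end{theorem}

This system does not meet his requirement, because its rule for induction does not terminate. Burel suggested trading that rule for a new inference rule, and left open whether proofs normalize modulo $\HHA_i$. He also gave a linear simulation by a terminating system $\HO_i$, which needs a finite set of axioms (on its complexity, see Note~\ref{note:ho}). The presentation of Heyting arithmetic by \citet{dw05} has no axiom and its proofs normalize, but it relativizes quantifiers, and Burel observed that it lengthens proofs without bound. For general theories, \citet{burelcons} showed that every finite consistent classical theory has a presentation by rewrite rules with cut admissibility; see also \citet{bk}, \citet{burelsat} and the survey of \citet{dowek}. That presentation uses polarized rules, which apply only to occurrences of a given sign, and its aim is proof search rather than bounds on rewriting or on length.

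Our main result, Theorem~\ref{th:main}, improves both of Burel's simulations. Let $T$ be any recursively enumerable theory over a finite signature, classical or intuitionistic. We construct a finite confluent rewrite system $\RT$, of derivational complexity at most $2n$, such that for every proposition $P$ of the language of $T$,
\[
T\vdash P\quad\Longleftrightarrow\quad \vdash_{\RT}P\quad\Longleftrightarrow\quad \vdash_{\RT}P\ \text{ in at most 22 steps}.
\]
No axiom and no new inference rule is used. The order of growth of the bound is optimal, and recursive enumerability is necessary. For theories such as $Z_i$, the number of symbols in the proof also stays within a polynomial of that of the original proof. If $T$ is classical and consistent, cut is admissible in the sequent calculus modulo $\RT$ (Theorem~\ref{th:classical}).

We then turn to intuitionistic arithmetic, where the purpose of an axiom-free presentation is to obtain the disjunction and witness properties from cut elimination. With plain quantifiers, no confluent presentation admits cut (Proposition~\ref{prop:plain}). With relativized quantifiers, constant length and cut admissibility hold together, at every order (Theorem~\ref{th:heyting}). On the other hand, every confluent presentation whose proofs normalize lengthens proofs without bound (Theorem~\ref{th:speedup}). The loss observed in the system of Dowek and Werner is thus unavoidable. Finally, proofs do not normalize modulo $\HHA_i$ (Proposition~\ref{prop:hha}).

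Several ingredients are borrowed. Finite axiomatization with additional symbols goes back to \citet{kleene} and \citet{cv}, the decoding of propositions by rewriting to \citet{kirchner}, and padding to \citet{craig}. Running a checker inside the congruence is proof by reflection \citep{boutin}. \citet{dw03} used a quantifier to make a paradoxical rule terminate, and we use this device to force an arbitrary sentence. Cut admissibility is proved by the method of \citet{okada}; semantic proofs of this kind were developed for deduction modulo by \citet{hermant}. The treatment of higher-order Heyting arithmetic combines the pairs of \citet{takahashi} and \citet{prawitz} with the gluing of a standard root under a model \citep{smorynski}.

Section~\ref{sec:prelim} recalls the definitions and results that we need. Section~\ref{sec:system} constructs $\RT$ and proves the main theorem. Section~\ref{sec:cut} is devoted to cuts, and Section~\ref{sec:arith} applies the results to arithmetic.

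\section{Proofs and models in deduction modulo}\label{sec:prelim}

\subsection{Rewriting propositions}

We work in many-sorted first-order logic with $\top,\bot,\wedge,\vee,\imp,\forall,\exists$. We write $\neg A$ for $A\imp\bot$ and $A\Leftrightarrow B$ for $(A\imp B)\wedge(B\imp A)$. Equality, when present, is a predicate like any other. A \emph{theory} is a set of sentences together with a choice of classical or intuitionistic logic. The deductive systems used for a theory are always those of its logic.

A \emph{rewrite system} $\R$ consists of rules that rewrite a term to a term, or an atomic proposition to a proposition, without introducing free variables. We write $\to$ for one rewrite step and $\equiv$ for the congruence generated. The \emph{derivational complexity} of $\R$ maps $n$ to the greatest length of a rewrite sequence starting from any term or proposition with at most $n$ symbols. If $\R$ is confluent, two congruent non-atomic propositions have the same main connective and congruent components.

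\subsection{Deductive systems modulo}

We use natural deduction modulo $\R$ as in \citet[Figure~1]{burel}. The rules are Gentzen's, except that premises and conclusions need to have the required shape only up to $\equiv$. For instance, $B$ follows from $A$ and $C$ if $C\equiv A\imp B$. The classical system has in addition a rule without premise that concludes $B\vee\neg B$. The \emph{length} of a proof is its number of inferences. We write $\vdash_\R P$ if $P$ has a proof without assumptions, and $\vdash^n_\R P$ if it has one of length at most $n$. The system $\R$ \emph{presents} $T$ if $T\vdash P$ is equivalent to $\vdash_\R P$ for all $P$ in the language of $T$.

Proofs are written as proof terms. Greek variables stand for assumptions. We write $\lambda\alpha.\pi$ and $\pi\,\pi'$ for the rules of $\imp$, and $\lambda x.\pi$ and $\pi\,t$ for those of $\forall$. Pairs, $\sy{fst}$ and $\sy{snd}$ serve for $\wedge$, and $\sy{inl}$, $\sy{inr}$ and $\sy{case}$ for $\vee$. Finally, $\sy{efq}$ is the elimination of $\bot$ and $\sy{em}$ the classical rule. Every construct except a variable is one inference.

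\emph{Proof reduction} $\triangleright$ contracts an introduction followed by the matching elimination. There is no reduction rule for $\sy{em}$. If $\R$ is confluent, reduction preserves conclusions up to $\equiv$, and a normal intuitionistic proof without assumptions ends with an introduction \citep{dw03}.

The \emph{sequent calculus modulo} $\R$ is LK or LJ, with weakening and contraction, in which congruent propositions are interchangeable. Cut is \emph{admissible} if every provable sequent, over the whole signature of $\R$, has a cut-free proof.

\subsection{Models}

Let $\Omega$ be a complete Heyting algebra, assumed Boolean whenever the logic is classical. An \emph{$\Omega$-structure} is an algebra with non-empty domains, together with an interpretation of the predicates by functions into $\Omega$. A proposition $A$ with parameters from the domains then has a value $\sem A\in\Omega$. The structure is a \emph{model of $T$} if all axioms have value $1$. It is a \emph{model of $\R$} if the two sides of every rule have the same value under every assignment. Both deductive systems modulo $\R$ are sound for models of $\R$. Moreover, $T\vdash P$ if and only if $P$ has value $1$ in all models of $T$ under all assignments \citep{rs}.

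A \emph{pre-model} is defined in the same way, except that its truth values are reducibility candidates, which are certain sets of strongly normalizing proof terms. We need only the following facts, which can be read from the definitions in \citet{dw05}.
\begin{itemize}
\item There are a least candidate $\mathbf 0$ and a greatest candidate $\mathbf 1$.
\item $X\imp Y$ is antitone in $X$ and monotone in $Y$.
\item $X\vee Y$ is monotone, and $(X\vee Y)\cap(X'\vee Y')=(X\cap X')\vee(Y\cap Y')$.
\item The value of $\forall x.\,A$ depends only on the intersection of the values of the instances of $A$.
\end{itemize}

\begin{theorem}[\citealp{dw03}]\label{th:dw}
If there is a pre-model in which congruent propositions have the same value under every assignment, then all intuitionistic proofs modulo $\R$, with or without assumptions, strongly normalize.
\end{theorem}

\subsection{Arithmetic of higher order}

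The classical theory $Z_i$ has sorts $0,\dots,i$, the symbols $0,s,+,\times,=$ on sort $0$, and predicates $\in^j$ between sorts $j$ and $j+1$. Its axioms are Robinson's axioms and the universal closures of $x=x$, of Leibniz's schema $x=y\imp A(x)\imp A(y)$, of the induction schema, and of the comprehension schemata
\[
\exists X^{j+1}.\,\forall x^j.\,(x\in^j X\Leftrightarrow A(x))\qquad(j<i,\ X\text{ not free in }A).
\]
We write $H_i$ for the intuitionistic theory with the same axioms, and $\num n$ for the numeral $s^n(0)$.

\section{An arbitrary theory as a purely computational theory}\label{sec:system}

Fix a recursively enumerable theory $T$ over a finite signature $\Sigma$. The sorts of $\Sigma$ are the \emph{base sorts}, and none of the function symbols that we add has values in them. We first reduce $T$ to a single axiom $U$, which says that every code accepted by a certain machine is the code of a true proposition. We then replace $U$ by terminating rules. The resulting system $\RT$ is given in Figure~\ref{fig:rules}, and the next three subsections introduce its symbols.

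\begin{figure}[t]
Decoding rules:
\begin{align*}
D(\dot\top,e,u,v)&\to\top\\
D(\dot\bot,e,u,v)&\to\bot\\
D(a\mathbin{\dot\circ}b,e,u,v)&\to D(a,e,u,v)\circ D(b,e,u,v)&&\circ\in\{\wedge,\vee,\imp\}\\
D(\dot Q_s(a),e,u,v)&\to Qx^s.\,D(a,x\cons e,x\cons e,v)&&Q\in\{\forall,\exists\}\\
D(\sy{let}_s(x,a),e,u,v)&\to D(a,x\cons e,x\cons e,v)\\
D(\sy{next}(a),e,x\cons u,v)&\to D(a,e,u,v)\\
D(\sy{get}(a),e,x\cons u,v)&\to D(a,e,e,x\cons v)\\
D(\dot f(a),e,u,x_m\cons\cdots\cons x_1\cons v)&\to D(a,e,u,f(x_1,\dots,x_m)\cons v)\\
D(\dot p,e,u,x_m\cons\cdots\cons x_1\cons v)&\to p(x_1,\dots,x_m)
\end{align*}
Checking rules:
\begin{align*}
\sy{rd}(\kappa(a_1,\dots,a_m),w)&\to\overline\kappa(\sy{rd}(a_1,\dots\sy{rd}(a_m,w)\dots))&&\kappa\text{ a constructor other than }\sy{let}_s\\
\sy{rd}(\sy{let}_s(x,a),w)&\to\overline{\sy{let}_s}(\sy{rd}(a,w))\\
\sy{run}_q(\sy b_j(k),\xi(w),\xi'(w'))&\to\sy{run}_{q'}(k,\sigma(w),\sigma'(w'))&&(q,j,\xi,\xi')\mapsto(q',\sigma,\sigma')\\
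\sy{run}_{q_f}(\sy b_j(k),w,w')&\to\ok
\end{align*}
Naming rules:
\[
p(x_1,\dots,x_m)\to[\hat p(x_1,\dots,x_m)]
\]
Trigger rules:
\begin{align*}
\hat p(x_1,\dots,x_m)\eps\star&\to\bigl([\hat p(x_1,\dots,x_m)]\Leftrightarrow U\bigr)\\
\sy g(r)\eps\star&\to\bigl([\sy g(r)]\Leftrightarrow U\bigr)\\
\sy c\eps\star&\to\bigl([\sy c]\imp U\bigr)
\end{align*}
\caption{Rewrite rules of $\RT$. Here $f$, $p$ and $s$ range over the function symbols, predicates and sorts of $\Sigma$, and the variables $x,x_1,\dots,x_m$ take all base sorts that fit.}\label{fig:rules}
\end{figure}

\subsection{Encoding propositions}

We add a sort $\so{list}$, with a constant $\nil$ and, for each base sort $s$, a symbol $\cons_s:[s;\so{list}]\to\so{list}$, whose index we omit. We add a sort $\so{code}$ with the following \emph{constructors}:
\begin{itemize}
\item constants $\dot\top$, $\dot\bot$ and $\dot p$, for each predicate $p$ of $\Sigma$;
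\item unary symbols $\sy{next}$, $\sy{get}$, $\dot\forall_s$, $\dot\exists_s$ and $\dot f$, for each function symbol $f$ of $\Sigma$;
\item binary symbols $\dot\wedge,\dot\vee,\dot\imp$, and symbols $\sy{let}_s:[s;\so{code}]\to\so{code}$.
\end{itemize}
The new predicate $D:[\so{code};\so{list};\so{list};\so{list}]$ is governed by the decoding rules. In $D(a,e,u,v)$, the list $e$ is an environment, $u$ is a cursor in it, and $v$ is a stack of terms already built.

Let $E$ be a list of distinct variables and $b$ a code. For terms and propositions of $\Sigma$ with free variables in $E$, define
\begin{align*}
\code x_E(b)&=\sy{next}^j(\sy{get}(b))\quad\text{if $j$ entries precede $x$ in $E$},\\
\code{f(t_1,\dots,t_m)}_E(b)&=\code{t_1}_E(\cdots\code{t_m}_E(\dot f(b))\cdots),\\
\code{p(t_1,\dots,t_m)}_E&=\code{t_1}_E(\cdots\code{t_m}_E(\dot p)\cdots),\\
\code{A\circ B}_E&=\code A_E\mathbin{\dot\circ}\code B_E,\qquad\code\top_E=\dot\top,\qquad\code\bot_E=\dot\bot,\\
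\code{Qx^s.\,A}_E&=\dot Q_s(\code A_{x\cons E})\quad\text{with $x$ chosen outside $E$}.
\end{align*}
If $x_1,\dots,x_m$ are the free variables of $P$ in order of first occurrence, the \emph{code of $P$} is
\[
\code P=\sy{let}(x_1,\dots\sy{let}(x_m,\code P_{x_m\cons\cdots\cons x_1\cons\nil})\dots).
\]
We abbreviate $D(a,\nil,\nil,\nil)$ to $D(a)$.

\begin{lemma}\label{lem:decode}
$D(\code P)\to^*P$ by the decoding rules.
\end{lemma}
\begin{proof}
Induction on terms gives $D(\code t_E(b),E,E,v)\to^*D(b,E,E,t\cons v)$. Induction on propositions then gives $D(\code P_E,E,E,v)\to^*P$. The rule for $\sy{let}$ builds the initial environment.
\end{proof}

\subsection{Recognizing theorems}

Associate a letter $\overline\kappa$ with each constructor $\kappa$. The \emph{spelling} of a code without variables of sort $\so{code}$ is the word of its constructors in prefix order, the first argument of each $\sy{let}$ being skipped. Prefix notation is uniquely readable. So a code with the same spelling as $\code P$ is obtained from $\code P$ by substituting terms for $x_1,\dots,x_m$.

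The set $L$ of spellings of codes of theorems of $T$ is recursively enumerable. Fix a nondeterministic two-stack machine that accepts $L$, of the following form.
\begin{itemize}
\item It starts in state $q_0$, with its input above a marker $\#$ on the first stack, and $\#$ alone on the second. The marker is not one of the letters $\overline\kappa$.
\item For each state $q$ other than the accepting state $q_f$, each bit $j$ and each pair of top letters $\xi,\xi'$, it has at most one instruction $(q,j,\xi,\xi')\mapsto(q',\sigma,\sigma')$. This instruction replaces the two letters by the words $\sigma,\sigma'$. The bits are the nondeterministic choices.
\item It first moves its input to the second stack, and it cannot accept before it has reached the marker in this way.
\end{itemize}
Any nondeterministic Turing machine can be put in this form with linear overhead.

We add a sort $\so{word}$, with a constant $\sy e$, a unary symbol for each letter of the machine, and $\sy{rd}:[\so{code};\so{word}]\to\so{word}$. We add a sort $\so{clock}$, with a constant and unary symbols $\sy b_0,\sy b_1$. We add a sort $\so{result}$, with a constant $\ok$ and a symbol $\sy{run}_q:[\so{clock};\so{word};\so{word}]\to\so{result}$ for each state $q$. The checking rules compute spellings and run the machine, consuming one bit of the clock at each move. Put
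\[
\chk(a,k)=\sy{run}_{q_0}\bigl(k,\ \sy{rd}(a,\#(\sy e)),\ \#(\sy e)\bigr).
\]

\begin{lemma}\label{lem:check}
If $T\vdash P$, then $\chk(\code P,k)\to^*\ok$ for some closed term $k$. Conversely, if $a$ and $k$ are any terms with $\chk(a,k)\to^*\ok$, then $a$ is a substitution instance of the code of a theorem of $T$.
\end{lemma}
\begin{proof}
For the first claim, let $k$ list the choices of an accepting run, followed by one more bit.

For the second, the checking rules are left-linear and do not overlap, so they are confluent, and we may normalize $\sy{rd}(a,\#(\sy e))$ first. The remaining steps take place at the root and are moves of the machine. If $a$ contains a variable of sort $\so{code}$, the first stack consists of letters $\overline\kappa$ above an irreducible term $\sy{rd}(\cdot,\cdot)$. The machine then never reaches the marker, and $\ok$ is not obtained. Otherwise the input is the spelling of $a$, which therefore belongs to $L$.
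\end{proof}

\subsection{Turning the last axiom into rules}

We add a sort $\so{name}$, with a constant $\sy c$, a symbol $\sy g:[\so{result}]\to\so{name}$, and, for each predicate $p$ of $\Sigma$, a symbol $\hat p$ with the same argument sorts as $p$. We add a sort $\so{class}$ with one constant $\star$, and a predicate $\eps\;:[\so{name};\so{class}]$. Define
\begin{align*}
I(y)&=\begin{cases}
\forall z'.\,(z'\eps\star\imp z'\eps y)&\text{if $T$ is intuitionistic},\\
\forall z'.\,(z'\eps y\vee\neg\,z'\eps\star)&\text{if $T$ is classical},
\end{cases}\\
[z]&=\forall y.\,(I(y)\imp z\eps y),\\
U&=[\sy g(\ok)]\wedge\forall a.\,\forall k.\,\bigl([\sy g(\chk(a,k))]\imp D(a)\bigr).
\end{align*}
The special form of $I$ in the classical case matters only for Proposition~\ref{prop:sn}. An atom $z\eps\star$ in which $z$ is not a variable is called a \emph{trigger}. The triggers are exactly the instances of the left-hand sides of the trigger rules.

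The proposition $[z]$ says that $z$ belongs to every class that includes $\star$. In every $\Omega$-structure,
\begin{equation}\label{eq:delay}
\sem{[z]}=\sem{z\eps\star},
\end{equation}
because $\sem{I(\star)}=1$ and $\sem{I(y)}\wedge\sem{z\eps\star}\le\sem{z\eps y}$. Yet $[z]$ contains no trigger. The rule for $\sy c$ is thus a terminating form of Curry's paradox, and it makes $U$ provable. The other trigger rules are harmless once $U$ holds. Their role is to make $U$ available in cut-free proofs.

\begin{proposition}\label{prop:complexity}
The system $\RT$ is finite and confluent, its derivational complexity is at most $2n$, and its congruence is decidable in polynomial time.
\end{proposition}
\begin{proof}
Terms of base sorts and of the sorts $\so{list}$, $\so{code}$, $\so{clock}$ and $\so{class}$ contain no redex. In a proposition, term redexes therefore occur only inside names, and contracting them does not change the head of the name.

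Let $\|t\|$ be the number of occurrences in $t$ of code constructors and of $\sy b_0,\sy b_1$. A checking rule duplicates no variable, so it decreases $\|t\|$. Give each atom a weight:
\[
W(D(a,e,u,v))=2\|a\|,\qquad W(p(\vec t\,))=1,\qquad
W(z\eps y)=\begin{cases}2\|z\|+1&\text{for a trigger},\\ \|z\|&\text{otherwise}.\end{cases}
\]
The weight of a proposition is the sum of the weights of its atoms. Then $W([z])=\|z\|$ and $W(U)=0$. Every step decreases the weight:
\begin{itemize}
\item a checking step decreases $\|z\|$ in some atom $z\eps y$;
\item a decoding step removes a constructor, duplicates no code, and creates at most one atom $p(\vec t\,)$;
\item a naming step replaces the weight $1$ by $0$;
\item a trigger step replaces $2\|z\|+1$ by at most $2\|z\|$.
\end{itemize}
An expression of size $n$ has weight at most $2n$, which gives the bound. The rules are left-linear and have no critical pair, so the terminating system $\RT$ is confluent.

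A reduct of an expression of size $n$ has $O(n)$ atoms and connectives. In an atom $D(a,e,u,v)$ of such a reduct, $a$, $e$ and $u$ have size $O(n)$. Indeed, $e$ grows only by bound variables and by distinct occurrences of first arguments of $\sy{let}$, and $u$ is a suffix of $e$ or of the initial cursor. Each step adds $O(n)$ symbols to $v$, and a checking step adds $O(1)$ symbols to a name. All reducts thus have size $O(n^3)$, and normal forms can be computed and compared in polynomial time.
\end{proof}

\begin{note}\label{note:ho}
It matters that environments contain no redex. The system $\HO_i$ of \citet{burel} has the rules $(t+t')[l]\to t[l]+t'[l]$ and $1[t\cons l]\to t$. Put $t_0=0$ and $t_{n+1}=(1+1)[t_n\cons\nil]$. Then $t_n$ has size $O(n)$ and $t_{n+1}\to^3t_n+t_n$, so $t_n$ starts a derivation of length $3(2^n-1)$. The derivational complexity of $\HO_i$ is therefore at least exponential, contrary to the polynomial bound stated in that paper.
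\end{note}

\subsection{Length of proofs}

\begin{proposition}\label{prop:short}
If $T\vdash P$, then $\vdash^{22}_{\RT}P$, and $\vdash^{20}_{\RT}P$ if $T$ is intuitionistic.
\end{proposition}
\begin{proof}
Let $C$ be $\sy c\eps\star$, so that $C\equiv[\sy c]\imp U$. The proposition $I(\star)$ has a proof $\iota$ of length $2$, namely $\lambda z.\lambda\alpha.\alpha$ or $\lambda z.\sy{em}$, according to the logic. From $\beta:[\sy c]$ we get $\beta\,{\star}\,\iota:C$, and hence $\beta\,{\star}\,\iota\,\beta:U$. Thus
\[
\delta=\lambda\beta.\,\beta\,{\star}\,\iota\,\beta
\]
is a proof of $C$ of length $6$. From an assumption $\gamma:C$ we prove $[\sy c]$ by
\[
\upsilon=\lambda y.\lambda\alpha.\,\alpha\,\sy c\,\gamma
\qquad\text{or}\qquad
\upsilon=\lambda y.\lambda\alpha.\,\sy{case}\bigl(\alpha\,\sy c,\ \beta.\beta,\ \beta.\sy{efq}(\beta\,\gamma)\bigr),
\]
of length $4$ in the intuitionistic case and $6$ in the classical case. So $\pi_U=(\lambda\gamma.\,\gamma\,\upsilon)\,\delta$ is a proof of $U$ of length $13$ or $15$.

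Choose $k$ by Lemma~\ref{lem:check}. With Lemma~\ref{lem:decode},
\[
\bigl([\sy g(\chk(\code P,k))]\imp D(\code P)\bigr)\ \equiv\ \bigl([\sy g(\ok)]\imp P\bigr).
\]
Hence $\bigl(\lambda\zeta.\ \sy{snd}(\zeta)\ \code P\ k\ \sy{fst}(\zeta)\bigr)\,\pi_U$ is a proof of $P$, and it has $7$ more inferences than $\pi_U$.
\end{proof}

To prove conservativity, we build models of $\RT$. Let $\A$ be a $\Sigma$-algebra. We extend it to an algebra $\A^+$ over the whole signature. The elements of a new sort are the normal terms made of new function symbols and variables of new sorts, with elements of $\A$, treated as variables, in the places of base sort. A new function symbol is interpreted by forming the term and normalizing it. So the checking rules hold in $\A^+$.

Call \emph{primitive} the atoms $z\eps y$ over $\A^+$, and the atoms $D(a,e,u,v)$ over $\A^+$ that match no decoding rule. A \emph{valuation} gives a value in $\Omega$ to each primitive atom. It extends uniquely to a structure in which the naming and decoding rules hold. Indeed, the naming rules define the predicates of $\Sigma$, and the decoding rules then define $D(a,e,u,v)$ by recursion on $\|a\|$. By \eqref{eq:delay}, $\sem{p(\vec d\,)}=\sem{\hat p(\vec d\,)\eps\star}$.

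\begin{lemma}\label{lem:model}
The structure given by a valuation is a model of $\RT$ provided that
\begin{enumerate}
\item its restriction to $\Sigma$ is a model of $T$;
\item $\sem{\sy c\eps\star}=\sem{\sy g(\ok)\eps\star}=1$;
\item $\sem{\sy g(r)\eps\star}\le\sem U$ for every element $r\ne\ok$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that $\sem U=1$. The first conjunct has value $1$ by (2) and \eqref{eq:delay}. Take elements $a,k$, let $r$ be the value of $\chk(a,k)$, and put $G=\sem{\sy g(r)\eps\star}$. We need $G\le\sem{D(a)}$. If $r=\ok$, then by Lemmas~\ref{lem:check} and~\ref{lem:decode}, $\sem{D(a)}$ is the value of a theorem of $T$ under some assignment, which is $1$ by (1). If $r\ne\ok$, then $G\le\sem U\le(G\to\sem{D(a)})$, so again $G\le\sem{D(a)}$.

The trigger rules now follow from $\sem U=1$, from \eqref{eq:delay} and from (2).
\end{proof}

\begin{theorem}\label{th:main}
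Let $T$ be a recursively enumerable theory over a finite signature, classical or intuitionistic. There is a finite confluent rewrite system $\RT$, with derivational complexity at most $2n$ and a congruence decidable in polynomial time, such that for every proposition $P$ of the language of $T$,
\[
T\vdash P\quad\Longleftrightarrow\quad\vdash_{\RT}P\quad\Longleftrightarrow\quad\vdash^{22}_{\RT}P.
\]
If the axioms of $T$ are recognizable in polynomial time, $\RT$ can be chosen so that the number of symbols in the proof of at most $22$ steps is polynomial in that of the smallest proof of $P$ in $T$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:complexity} and~\ref{prop:short}, the equivalences follow once we show that $T\nvdash P$ implies $\nvdash_{\RT}P$. Take a model $\M$ of $T$, with algebra $\A$, in which $P$ has a value other than $1$ under some assignment. On $\A^+$, give $\hat p(\vec d\,)\eps\star$ the value of $p(\vec d\,)$ in $\M$. Give $\sy c\eps\star$ and $\sy g(\ok)\eps\star$ the value $1$, and all other primitive atoms the value $0$. By Lemma~\ref{lem:model}, this yields a model of $\RT$. Its restriction to $\Sigma$ is $\M$, so $\nvdash_{\RT}P$ by soundness.

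For the last claim, let the machine guess a proof in $T$ and verify it. The clock $k$ then has size polynomial in that of the proof. The size of $\code P$ is at most quadratic in that of $P$, and the rest of the proof in Proposition~\ref{prop:short} is fixed.
\end{proof}

\begin{note}
The theorems modulo a finite rewrite system form a recursively enumerable set. So a theory over a finite signature that is presented by any finite system is also presented by one as in Theorem~\ref{th:main}.
\end{note}

\section{Cuts modulo the rewrite system}\label{sec:cut}

The proof of $U$ given above is built on a paradox, and rules of this kind are the standard counterexamples to cut elimination. We show that $\RT$ nevertheless admits cut. The idea is that every trigger gives access to $U$, while the atoms that cannot be rewritten are not constrained at all.

\subsection{An algebra of contexts}

We regard the two sides of a sequent as finite sets, and we form unions of sequents side by side. A \emph{context} is a sequent, with empty right side in the intuitionistic case. For a sequent $S$, let
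\[
S^\perp=\{\gamma:\ \gamma\text{ is a context and }\gamma\cup S\text{ has a cut-free proof modulo }\RT\}.
\]
Let $\Omega_T$ be the set of all intersections of families of sets $S^\perp$, ordered by inclusion. Its members are closed under weakening.

\begin{lemma}
$\Omega_T$ is a complete Heyting algebra, which is Boolean in the classical case.
\end{lemma}
\begin{proof}
It is a complete lattice whose meets are intersections. Put
\[
X\to Y=\{\gamma:\ \gamma\cup\gamma'\in Y\text{ for all }\gamma'\in X\}.
\]
This is the intersection of the sets $(\gamma'\cup S)^\perp$ with $\gamma'\in X$ and $Y\subseteq S^\perp$, so it lies in $\Omega_T$. By weakening and $\gamma\cup\gamma=\gamma$, we have $Z\cap X\subseteq Y$ if and only if $Z\subseteq X\to Y$.

In the classical case, $0$ is the set of sequents with a cut-free proof, and $S^\perp=X\to0$, where $X$ is the least member of $\Omega_T$ containing $S$. Every element is thus a meet of negations, and so equals its double negation.
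\end{proof}

Let $\cl(A)$ be the least member of $\Omega_T$ that contains the context $A\vdash{}$. Say that $X$ \emph{fits} $A$ if
\[
\cl(A)\subseteq X\subseteq({}\vdash A)^\perp.
\]
This depends only on the congruence class of $A$. By the axiom rule, $\cl(A)$ fits $A$.

Let $\Ter$ be the algebra of terms of $\Sigma$, and let $\A$ be a $\Sigma$-algebra with a surjective homomorphism $d\mapsto|d|$ onto $\Ter$. This map extends to a surjective homomorphism from $\A^+$ onto $\Ter^+$, the algebra of all normal terms. For a proposition $A$ with parameters in $\A^+$, let $|A|$ be obtained by replacing each parameter $d$ by $|d|$. An $\Omega_T$-valuation on $\A^+$ is \emph{adequate} if the value of each primitive atom $A$ fits $|A|$.

\begin{lemma}\label{lem:fit}
For an adequate valuation:
\begin{enumerate}
\item $\sem A$ fits $|A|$ for every proposition $A$ with parameters;
\item $\cl(|A|)\subseteq\sem U$ for every trigger $A$ over $\A^+$;
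\item if the structure is a model of $\RT$, then cut is admissible modulo $\RT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first check that the logical operations preserve fitting. Clearly $1$ fits $\top$ and $0$ fits $\bot$. Let $X$ fit $A$ and $Y$ fit $B$.
\begin{itemize}
\item Every $S^\perp$ that includes $X$ or $Y$ contains $A\wedge B\vdash{}$, by the left rule. The right rule gives $X\cap Y\subseteq({}\vdash A\wedge B)^\perp$.
\item Every $S^\perp$ that includes both $X$ and $Y$ contains $A\vee B\vdash{}$. The set $({}\vdash A\vee B)^\perp$ includes $X$ and $Y$, hence their join.
\item If $\gamma\in X$ and $Y\subseteq S^\perp$, then $\gamma\cup({}\vdash A)$ and $(B\vdash{})\cup S$ have cut-free proofs. So does $(A\imp B\vdash{})\cup\gamma\cup S$, which shows that $X\to Y$ contains $A\imp B\vdash{}$. If $\gamma\in X\to Y$, then $\gamma\cup(A\vdash{})\in Y$, so $\gamma\in({}\vdash A\imp B)^\perp$.
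\end{itemize}
The cases of $\forall$ and $\exists$ follow those of $\wedge$ and $\vee$. For the rules that take a term, use $|d|$. For those that take an eigenvariable, use surjectivity to choose $d$ with $|d|$ a fresh variable.

The claim holds for primitive atoms. It follows for the atoms of $\Sigma$ by the naming rules, then for the atoms $D(a,e,u,v)$ by induction on $\|a\|$, and finally for all propositions.

(2) Let $A$ be $z\eps\star$. Then $|A|$ is congruent to $\bigl|[z]\Leftrightarrow U\bigr|$ or to $\bigl|[z]\imp U\bigr|$. By (1), $\cl(|A|)\subseteq\sem{[z]}\to\sem U$. Also $\cl(|A|)\subseteq\sem A=\sem{[z]}$, by \eqref{eq:delay}. The claim follows.

(3) Let $\Gamma\vdash\Delta$ be provable, and assign to each variable $x$ an element $d$ with $|d|=x$. By soundness, the meet of the values of $\Gamma$ is included in the join of the values of $\Delta$. By (1), the meet contains $\Gamma\vdash{}$, and the join is included in $({}\vdash\Delta)^\perp$.
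\end{proof}

\subsection{Cut admissibility}

\begin{definition}\label{def:ext}
The theory $T$ has the \emph{extension property} if the following holds for every $\Omega$ and every $h\in\Omega$. Let $\M_0$ be an $\Omega$-structure on $\Ter$ in which all atoms have value $\le h$ and all axioms of $T$ have value $\ge h$. Then there are an $\Omega$-valued model $\M$ of $T$ and a surjective homomorphism $d\mapsto|d|$ from its algebra onto $\Ter$ such that
\[
h\wedge p^{\M}(\vec d\,)=p^{\M_0}(|\vec d\,|)\qquad\text{for all $p$ and $\vec d$}.
\]
\end{definition}

\begin{proposition}\label{prop:ext}
If $T$ has the extension property, then cut is admissible modulo $\RT$.
\end{proposition}
\begin{proof}
On $\Ter^+$, give each primitive atom $A$ the value $\cl(A)$. This valuation is adequate. Write $\sem\cdot_0$ for its values, put $h=\sem U_0$, and let $\M_0$ be the restriction of the structure to $\Sigma$.

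By Lemma~\ref{lem:fit}(2), $\cl(A)\le h$ for every trigger $A$. In particular, the atoms of $\M_0$ have value $\le h$. The first conjunct of $U$ gives $\cl(\sy g(\ok)\eps\star)=h$. The second conjunct, with Lemmas~\ref{lem:decode} and~\ref{lem:check}, then gives $h\le\sem P_0$ for every axiom $P$ of $T$. So Definition~\ref{def:ext} provides a model $\M$ of $T$. Let $\A$ be its algebra.

Let $A$ be a trigger $z\eps\star$ over $\Ter^+$ with $z\neq\sy c$. It is congruent to $[z]\Leftrightarrow U$, whose value is
\[
(\cl(A)\to h)\wedge(h\to\cl(A))\ =\ h\to\cl(A).
\]
By Lemma~\ref{lem:fit}(1), this value fits $A$. If $h\wedge X=\cl(A)$, then $X$ lies between $\cl(A)$ and $h\to\cl(A)$. Therefore
\begin{equation}\label{eq:room}
h\wedge X=\cl(A)\quad\text{implies that $X$ fits $A$}.
\end{equation}
In particular, $1$ fits $\sy g(\ok)\eps\star$. It also fits $\sy c\eps\star$, since $\sem{[\sy c]\imp U}_0=\cl(\sy c\eps\star)\to h=1$.

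Now define a valuation on $\A^+$. Give $\hat p(\vec d\,)\eps\star$ the value $p^\M(\vec d\,)$. Give $\sy c\eps\star$ and $\sy g(\ok)\eps\star$ the value $1$, and every other primitive atom $A$ the value $\cl(|A|)$. Since $h\wedge p^\M(\vec d\,)=\cl(\hat p(|\vec d\,|)\eps\star)$, this valuation is adequate by \eqref{eq:room}. It satisfies conditions (1) and (2) of Lemma~\ref{lem:model} by construction, and condition (3) by Lemma~\ref{lem:fit}(2). It thus gives a model of $\RT$, and Lemma~\ref{lem:fit}(3) applies.
\end{proof}

\begin{theorem}\label{th:classical}
Let $T$ be classical. Cut is admissible modulo $\RT$ if and only if $T$ is consistent.
\end{theorem}
\begin{proof}
If $T$ is inconsistent, the empty sequent is provable, but it has no cut-free proof.

If $T$ is consistent, we verify the extension property. Take a countable two-valued model $\mathcal N$ of $T$ and a surjective homomorphism $\theta:\Ter\to\mathcal N$. Given $\Omega$, $h$ and $\M_0$, define $\M$ on $\Ter$ by
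\[
p^\M(\vec t\,)=\begin{cases}p^{\M_0}(\vec t\,)\vee\neg h&\text{if }\mathcal N\models p(\theta\vec t\,),\\ p^{\M_0}(\vec t\,)&\text{otherwise},\end{cases}
\]
and let $|\cdot|$ be the identity. The Boolean algebra $\Omega$ is the product of the intervals $[0,h]$ and $[0,\neg h]$, and values are computed componentwise. The first component of $\M$ is that of $\M_0$, and the second copies $\mathcal N$. Every axiom has the top value in both.
\end{proof}

\subsection{Normalization of classical proofs}

\begin{proposition}\label{prop:sn}
If $T$ is classical, all natural deduction proofs modulo $\RT$ strongly normalize.
\end{proposition}
\begin{proof}
An occurrence of $\sy{em}$ can be replaced by an instantiation of the assumption $\forall\vec x.\,(B\vee\neg B)$, and reduction sequences are preserved. By Theorem~\ref{th:dw}, it suffices to find a pre-model in which the rules hold.

We use the algebra $\Ter^+$. Give $z\eps y$ the value $\mathbf 0$ whenever $y$ is a variable. Give $z_0\eps\star$ the value $\mathbf 0$ for one variable $z_0$, and $z\eps\star$ the value $\mathbf 1$ for all other variables $z$, one of which we call $z_1$. Leave the values of the triggers open for the moment.

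For fixed $y$, every candidate $\sem{z\eps y}\vee\neg\sem{z\eps\star}$ includes $\mathbf 0\vee\neg\mathbf 1$. If $y$ is a variable, equality holds at $z_1$. If $y=\star$, the candidates at $z_0$ and $z_1$ have intersection
\[
(\mathbf 0\vee\neg\mathbf 0)\cap(\mathbf 1\vee\neg\mathbf 1)=\mathbf 0\vee\neg\mathbf 1.
\]
So $I(y)$ has a value $J$ that depends neither on $y$ nor on the triggers. The intersection over $y$ of the candidates $J\imp\sem{z\eps y}$ is $J\imp\mathbf 0$. Hence the value of $[z]$ does not depend on the triggers either.

We can now define the predicates of $\Sigma$ by the naming rules, and $D$ by the decoding rules, giving its primitive atoms the value $\mathbf 1$. This fixes the value of $U$. Finally, give each trigger the value of the right-hand side of its rule. All rules then hold.
\end{proof}

\begin{note}
This is normalization in the sense of the calculus of \citet{burel}, where the classical rule does not reduce. It is a weak property, since a normal proof can hide a detour behind $\sy{em}$. The substantial statement for classical logic is Theorem~\ref{th:classical}.
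\end{note}

\section{Applications to higher-order arithmetic}\label{sec:arith}

\subsection{Classical arithmetic}

\begin{corollary}\label{cor:Z}
For every $i$, the theory $Z_i$ is presented without axioms by a finite confluent rewrite system of linear derivational complexity, modulo which every theorem has a proof of at most $22$ steps, cut is admissible, and natural deduction proofs strongly normalize.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{th:main} and~\ref{th:classical} and Proposition~\ref{prop:sn}.
\end{proof}

In particular, the family in Buss's theorem has proofs of bounded length in a conservative presentation of $Z_i$ itself. No speed-up in the number of steps remains between $\R_{Z_i}$ and $\R_{Z_{i+1}}$. The same results apply to the union of all orders, once it is written in a finite signature.

\subsection{Heyting arithmetic with cut admissibility}

Theorem~\ref{th:main} also gives proofs of constant length for $H_i$. Here, however, cuts cannot be removed, whichever confluent system is used.

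\begin{proposition}\label{prop:plain}
If a confluent system $\R$ presents $H_i$, then the theorem $\forall x.\,(x=0\vee\neg\,x=0)$ has neither a cut-free proof nor a normal proof modulo $\R$.
\end{proposition}
\begin{proof}
Such a proof would end with the introduction of $\forall$, preceded by that of $\vee$. It would thus contain a proof of $x=0$ or of $\neg\,x=0$. Neither is a theorem of $H_i$.
\end{proof}

So we relativize, as \citet{dw05} do. Let $P^N$ be $P$ with its quantifiers of sort $0$ restricted to a predicate $N$. To have witnesses for comprehension in a finite signature, add a sort of indices, with closed terms $\overline m$ for $m\in\mathbb N$. Add also a sort of lists $\langle\vec y\,\rangle$ of objects of sorts $0,\dots,i$, and for $j<i$ a symbol $\sy{comp}^{j+1}$ that maps an index and a list to an object of sort $j+1$.

Call a proposition \emph{pure} if it belongs to the language of $H_i$ extended with $N$ only. Enumerate effectively as $A_m(x,\vec y\,)$ the pure propositions, each with a distinguished variable $x$ of a sort $j<i$ and a list $\vec y$ of its other free variables. The intuitionistic theory $H_i^N$ consists of the universal closures of the following, with $A$ pure:
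\begin{enumerate}
\item[(a)] $x=x$ and $x=y\imp A(x)\imp A(y)$;
\item[(b)] $N(0)$, $\ N(x)\imp N(s(x))$ and $N(x)\imp N(y)\imp(N(x+y)\wedge N(x\times y))$;
\item[(c)] the relativizations of Robinson's axioms;
\item[(d)] $N(x)\imp A(0)\imp\bigl(\forall y.\,N(y)\imp A(y)\imp A(s(y))\bigr)\imp A(x)$;
\item[(e)] $x\in^j\sy{comp}^{j+1}(\overline m,\langle\vec y\,\rangle)\Leftrightarrow A_m(x,\vec y\,)$.
\end{enumerate}

\begin{lemma}\label{lem:rel}
For every sentence $P$ of the language of $H_i$, we have $H_i\vdash P$ if and only if $H_i^N\vdash P^N$.
\end{lemma}
\begin{proof}
The relativized axioms of $H_i$ are provable in $H_i^N$, and $N$ is non-empty and closed under the function symbols. This gives one direction.

Conversely, take a cut-free proof, in ordinary LJ, of $P^N$ from finitely many axioms of $H_i^N$. It has no quantifier over indices or lists. Replace $N(t)$ by $\top$. Replace each term $\sy{comp}(\overline m,\langle\vec t\,\rangle)$ whose sorts are as in (e) by $f_m(\vec t\,)$, with $f_m$ a new symbol, and every other $\sy{comp}$ term by a fixed fresh variable of its sort. These replacements commute with the substitutions made in the proof. We obtain a proof of $P$ from theorems of $H_i$ and Skolemized comprehension axioms. In intuitionistic logic without built-in equality, adding $\forall\vec y.\,B(\vec y,f(\vec y\,))$ for a new symbol $f$ is conservative when $\forall\vec y.\,\exists X.\,B(\vec y,X)$ is provable \citep{dwskolem}. Hence $H_i\vdash P$.
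\end{proof}

\begin{lemma}\label{lem:Hext}
$H_i^N$ has the extension property.
\end{lemma}
\begin{proof}
Let $\Omega$, $h$ and $\M_0$ be given, and write $\sem\cdot_0$ for values in $\M_0$. Every theorem of $H_i^N$ has value $\ge h$ in $\M_0$. Let $\sim$ be the least congruence on terms of sort $0$ that identifies closed terms with the same numerical value. A closed term is equivalent only to closed terms of the same value. The theory proves $t=u$ when $t\sim u$, and $N(t)$ when $t$ is closed, so these atoms have value $h$. By (a), the value of an atom in $\M_0$ is unchanged when an argument of sort $0$ is replaced by an equivalent one.

\emph{The sorts $0,\dots,i$.} The domain $M_0$ is the set of terms of sort $0$, with $|t|=t$. Give $t=u$ the value $1$ if $t\sim u$, and $N(t)$ the value $1$ if $t$ is closed. In all other cases keep the value from $\M_0$. The domain $M_{j+1}$ consists of the pairs $(t,F)$, where $t$ is a term of sort $j+1$ and $F:M_j\to\Omega$ satisfies
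\[
h\wedge F(d)=\sem{|d|\in^jt}_0\qquad\text{for all }d\in M_j.
\]
If $j=0$, we also require $F$ to be constant on $\sim$-classes. Put $|(t,F)|=t$, and give $d\in^j(t,F)$ the value $F(d)$. Every $t$ has the \emph{default lift} $F(d)=\sem{|d|\in^jt}_0$, so $|\cdot|$ is onto. Induction on a pure proposition $A$ with parameters shows:
\begin{itemize}
\item[(i)] $h\wedge\sem A=h\wedge\sem{|A|}_0$;
\item[(ii)] $\sem A$ is unchanged when parameters of sort $0$ are replaced by equivalent ones.
\end{itemize}

\emph{Comprehension.} Interpret the sort of indices by its terms, and the sort of lists by lists of elements ending with the empty list or with a variable. When the sorts are as in (e), interpret $\sy{comp}(\overline m,\langle\vec d\,\rangle)$ by
\[
\bigl(\sy{comp}(\overline m,\langle|\vec d\,|\rangle),\ d\mapsto\sem{A_m(d,\vec d\,)}\bigr).
\]
This pair belongs to the domain by (i), by (ii), and because (e) has value $\ge h$ in $\M_0$. In the other cases use the default lift. Then $|\cdot|$ is a homomorphism, and (e) has value $1$.

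\emph{The other axioms.} They are pure, so all their instances have value $\ge h$ by (i). An implication of value $\ge h$ with a premise of value $\le h$ has value $1$. Now $N(t)$ has value $\le h$ unless $t$ is closed, and $t=u$ has value $\le h$ unless $t\sim u$. So Leibniz's schema follows from (ii), reflexivity is clear, and (b), (c) and (d) need only be checked when the variables restricted to $N$ are instantiated by closed terms.

A true closed equation has value $1$. A false one has value $0$, since its value is $\le h$ and its negation is a theorem. This gives (b) and (c). For (d), the closed term is equivalent to some numeral $\num n$, and we conclude by induction on $n$ and by (ii).
\end{proof}

\begin{theorem}\label{th:heyting}
For every $i$ there is a finite confluent rewrite system $\R$ of linear derivational complexity such that cut is admissible in the intuitionistic sequent calculus modulo $\R$ and, for every sentence $P$ of the language of $H_i$,
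\[
H_i\vdash P\quad\Longleftrightarrow\quad\vdash_\R P^N\quad\Longleftrightarrow\quad\vdash^{20}_\R P^N.
\]
\end{theorem}
\begin{proof}
Take $\R=\R_{H_i^N}$. The equivalences follow from Lemma~\ref{lem:rel}, Theorem~\ref{th:main} and Proposition~\ref{prop:short}. Cut admissibility follows from Lemma~\ref{lem:Hext} and Proposition~\ref{prop:ext}.
\end{proof}

The disjunction and witness properties modulo $\R$ follow by inspecting the last rule of a cut-free proof.

\subsection{Speed-up over normalizing presentations}

Cut admissibility cannot be strengthened to normalization in Theorem~\ref{th:heyting}, even if the constant bound is relaxed to an arbitrary function of the original length. Let $E_n$ be the sentence $\forall x.\,(x=\num n\vee\neg\,x=\num n)$. All the $E_n$ follow in one step from a single theorem of $H_0$, so they have proofs of bounded length in $H_0$.

\begin{theorem}\label{th:speedup}
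Let $\R$ be a confluent rewrite system, finite or not, and let $N(x)$ be a proposition of its language. Suppose that, in intuitionistic natural deduction,
\begin{enumerate}
\item $\vdash_\R N(\num n)$ for all $n$;
\item $\vdash_\R P^N$ if and only if $H_i\vdash P$, for all sentences $P$ of first-order arithmetic;
\item every proof without assumptions reduces to a normal proof.
\end{enumerate}
Then at most $2^{O(k\log k)}$ of the sentences $E_n^N$ have a proof of length at most $k$ modulo $\R$. In particular, no function of the length of proofs in $H_0$ bounds the length of proofs modulo $\R$.
\end{theorem}
\begin{proof}
The \emph{skeleton} of a proof is its proof term with all first-order terms and propositions erased, up to renaming of bound variables. It records the rules used, with the side chosen in each elimination of $\wedge$ and introduction of $\vee$, and the binder of each assumption. Proofs without assumptions of length at most $k$ have $2^{O(k\log k)}$ skeletons. The positions of the redexes of a proof, and the skeletons of its reducts, depend only on its skeleton.

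It suffices to show that if proofs $\pi$ of $E_n^N$ and $\pi'$ of $E_m^N$ have the same skeleton, then $n=m$. Let $\nu$ be a proof of $N(\num n)$. The proofs
\[
\pi\,\num n\,\nu:\ \num n=\num n\vee\neg\,\num n=\num n
\qquad\text{and}\qquad
\pi'\,\num n\,\nu:\ \num n=\num m\vee\neg\,\num n=\num m
\]
have the same skeleton. The first reduces to a normal proof, which ends with an introduction of $\vee$. This introduction is $\sy{inl}$, because $\neg\,\num n=\num n$ is not provable. Contracting the redexes at the same positions in the second proof also yields a proof ending with $\sy{inl}$. Hence $\vdash_\R\num n=\num m$, and $n=m$ by (2).
\end{proof}

Theorem~\ref{th:speedup} assumes confluence, which is not claimed for $\HHA_i$. We therefore settle Burel's question directly. For a class variable $p$, write $X(t)$ for his atom $\langle t\rangle\eps p$, and $S$ for $\forall y.\,(X(y)\imp X(s(y)))$. The induction rule of $\HHA_i$ is
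\[
X(x)\ \to\ X(x)\vee(X(0)\wedge S).
\]
The atom $X(y)$ occurs negatively in $S$, and we build a loop in the manner of \citet{mendler}.

\begin{proposition}\label{prop:hha}
For every $i$, some intuitionistic proof modulo $\HHA_i$, without assumptions, has no normal form.
\end{proposition}
\begin{proof}
Under assumptions $\zeta:X(0)$ and $\eta:S$, put
\[
\varphi=\lambda y.\lambda\alpha.\,\sy{case}\bigl(\alpha,\ \beta.\,\eta\,y\,\beta,\ \beta.\,\sy{snd}(\beta)\,y\,\alpha\bigr),
\qquad\omega=\sy{inr}\langle\zeta,\varphi\rangle.
\]
By the induction rule, $\varphi$ proves $S$ and $\omega$ proves $X(0)$. Both are normal. We have
\[
\varphi\,0\,\omega\ \triangleright^2\ \sy{case}\bigl(\omega,\ \beta.\,\eta\,0\,\beta,\ \beta.\,\sy{snd}(\beta)\,0\,\omega\bigr)\ \triangleright\ \sy{snd}\langle\zeta,\varphi\rangle\,0\,\omega\ \triangleright\ \varphi\,0\,\omega,
\]
and each of the four terms in this cycle has exactly one redex. So $\lambda\zeta.\lambda\eta.\,\varphi\,0\,\omega$ has no normal form.
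\end{proof}

Figure~\ref{fig:summary} collects the results on arithmetic.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c|c}
 &constant length&constant length and&bounded increase\\
 & &cut admissibility&and normalization\\\hline
$Z_i$&yes (\ref{cor:Z})&yes (\ref{cor:Z})&yes, $\sy{em}$ not reducing (\ref{cor:Z})\\
$H_i$&yes (\ref{th:main})&no (\ref{prop:plain})&no (\ref{prop:plain})\\
$H_i$, relativized&yes (\ref{th:heyting})&yes (\ref{th:heyting})&no (\ref{th:speedup})
\end{tabular}
\caption{Axiom-free presentations of arithmetic. Each positive entry is achieved by a finite confluent system of linear derivational complexity. Each negative entry holds for all confluent systems.}\label{fig:summary}
\end{figure}

\section{Conclusion and discussion}

Higher-order arithmetic, like every recursively enumerable theory over a finite signature, can be presented by a finite confluent rewrite system alone, with linear derivational complexity and with proofs of constant length. For consistent classical theories, and for relativized Heyting arithmetic of every order, cut remains admissible.

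These results bear on how proofs should be measured in deduction modulo. Polynomial-time checking was meant to prevent the congruence from absorbing the whole of a proof. It does keep the proof object honest, since the clock has to be written down and its size accounts for the work of the checker. It places no constraint on the number of steps, even together with confluence, linear derivational complexity and cut admissibility. In intuitionistic logic, normalization does impose a constraint, and Theorem~\ref{th:speedup} shows that it is too strong for the usual lengths of arithmetical proofs to be kept.

Some questions remain. We have not tried to minimize the constant $22$, and we do not know its least possible value. For intuitionistic theories, the extension property is sufficient for cut admissibility, but we have not shown that it is necessary. Finally, Proposition~\ref{prop:sn} says nothing about calculi in which classical reasoning has reduction rules of its own. We do not know whether $Z_i$ has a linear simulation that normalizes in such a calculus.

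\end{document}
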